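# Exact orders of sampling recovery for Nikol'skii–Besov classes of mixed smoothness in $L_q$, $q<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryavtsev estimated the optimal error of recovering a derivative from $n$ function values on Nikol'skii–Besov classes of mixed smoothness on domains. His upper and lower bounds differ by a power of $\log n$. For smoothness above $\max(1/p,1/2)$ we find the exact order when $q<\min(p,2)$. We also find it when $1<q=p<2$, with an extra smoothness condition if $\theta<p$. For $p<2$ and $p<q$ we improve the known upper bounds and answer a question of Gasnikov and Temlyakov. The results are new already for recovery of the function itself on the cube or torus. The main tool is a sampling inequality with no logarithmic oversampling.

## 1. The problem and the results

### 1.1. Setting

We use the setting of [K]. The bounded domain $D\subset\mathbb R^d$ is a finite union of open sets $U_i$ with $U_i+Q_i\subset D$, where $Q_i$ is an open axis-parallel box with a vertex at the origin. A cube is an example.

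Let $\alpha\in(0,\infty)^d$, $l_j=\lfloor\alpha_j\rfloor+1$, $1\le p<\infty$ and $1\le\theta\le\infty$. For $\emptyset\ne J\subset\{1,\dots,d\}$ and $h\in\mathbb R^J$, put $\Delta_h^J=\prod_{j\in J}\Delta^{l_j}_{h_je_j}$. Let $D_h$ be the set of $x$ with $x+\sum_{j\in J}[0,1]l_jh_je_j\subset D$. Define
$$\Omega_J(f,t)^p=\prod_{j\in J}(2t_j)^{-1}\int_{|h_j|\le t_j}\int_{D_h}|\Delta^J_hf|^p\,dx\,dh,$$
$$|f|_B=\max_J\Big\|\Omega_J(f,t)\prod_{j\in J}t_j^{-\alpha_j}\Big\|_{L_\theta((0,\infty)^J,\,\prod dt_j/t_j)}.$$
The class is $\mathbf B=\{f\in L_p(D):|f|_B\le1\}$. For $\lambda\in\mathbb N_0^d$ we study
$$\sigma_n=\inf_{x^1,\dots,x^n\in D}\ \inf_{A:\mathbb R^n\to L_q(D)}\ \sup_{f\in\mathbf B}\big\|\partial^\lambda f-A(f(x^1),\dots,f(x^n))\big\|_q,$$
where $A$ is an arbitrary map. Throughout,
$$\rho=\alpha-\lambda,\quad r=\min_j\rho_j,\quad \kappa=\#\{j:\rho_j=r\},\quad m=r-\Big(\frac1p-\frac1q\Big)_+,\quad \Lambda=(\log n)^{\kappa-1}.$$
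Implied constants depend only on $D$ and the fixed parameters.

### 1.2. Previously known results

The main theorem of [K] (Theorem 2.2.7) is
$$\sigma_n\lesssim n^{-m}\Lambda^{m+1-1/\max(p,\theta)}.\tag{1}$$
For $1<q\le\min(p,2)$, the lower bound in [K, §3.4] is $n^{-r}\Lambda^{r+1/2-1/\min(p,\theta)}$.

More is known on the cube or torus when $\lambda=0$ and $\kappa=d$. Write $H^r_p$ for the Nikol'skii class ($\theta=\infty$) and $W^r_p$ for the Sobolev class.

* Sparse grids give $n^{-r}\Lambda^{r+1-1/\theta}$ for $q\le p$, and $n^{-m}\Lambda^{m+(1/q-1/\theta)_+}$ for $p<q<\infty$ (Temlyakov, Sickel–Ullrich, Dũng; see [DTU, Ch. 5]).
* For $q\le2\le p$ and $r>1/2$, the theorem of Dolbeault, Krieg and Ullrich [DKU] gives $n^{-r}\Lambda^{r+(1/2-1/\theta)_+}$. This is sharp for $\theta\ge2$.
* Two preprints of December 2026 [P1, P2] announce optimal recovery of $W^r_p$ in $L_p$, for which the benchmark order is $n^{-r}\Lambda^r$. I have not seen their full texts and use nothing from them. By embedding and interpolation, that order gives for Besov classes and $q\le p$ the bound
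$$n^{-r}\Lambda^{r+(1/\min(p,2)-1/\theta)_+}.\tag{2}$$
* Nonlinear sparse recovery [JUV, MSU] can improve on linear methods, but these results oversample by a factor $\log^3n$. For $W_p^r$ with $1<p<2\le q<\infty$, Dai–Temlyakov and Kosov–Temlyakov obtained (see [GT, §1])
$$n^{-m}(\log n)^{3m}\Lambda^{r+1-2/p}.\tag{3}$$
In $L_2$ this beats linear methods for large $d$. Gasnikov and Temlyakov [GT, §6] ask whether the same effect occurs for $H^r_p$.

### 1.3. New results

**Theorem 1.** *Let $1<p<\infty$, $1\le\theta\le\infty$ and $r>\max(1/p,1/2)$. Then*
$$\sigma_n\asymp n^{-r}(\log n)^{(\kappa-1)(r+1/2-1/\theta)}$$
*in each of the following cases:*

*(a) $1\le q<\min(p,2)$;*

*(b) $q=p<2$ and $r>\dfrac{1/\theta-1/2}{2/p-1}$. This last condition is automatic if $\theta\ge p$.*

Whenever $\min(p,\theta)<2$, this improves (2) by the factor $\Lambda^{1/\min(p,\theta)-1/2}$. The lower bound holds for arbitrary linear functionals, so function values are optimal linear information here.

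**Theorem 2.** *Let $1\le p<2$, $p<q<\infty$, $1\le\theta\le\infty$ and $r>1/p$. For every $\varepsilon>0$,*
$$\sigma_n\lesssim n^{-m}\Lambda^{2m(1-1/p)+(1/p-1/\theta)_++\varepsilon}.$$

For $\kappa\ge2$ this always improves (1). It improves the sparse-grid bound if $q\le2$, if $\theta\le p$, or if $r$ is large. For $p=\theta=1$ it matches the lower bound $n^{-m}$ of [K, Theorem 3.4.3] up to $(\log n)^\varepsilon$, in every dimension.

**Corollary 3.** *On the torus, let $d\ge2$, $1<p<2$, $r>1/p$ and $\varepsilon>0$.*

1. *$\sigma_n(H^r_p,L_p)\asymp n^{-r}(\log n)^{(d-1)(r+1/2)}$.*
2. *$\sigma_n(W^r_p,L_q)\lesssim n^{-m}\Lambda^{2m(1-1/p)+\varepsilon}$ for $p<q<\infty$. For $q\ge2$ this removes the factor $(\log n)^{3m}$ from (3) and lowers the power of $\Lambda$.*
3. *For $H^r_p$ in $L_2$, nonlinear sampling beats every linear method by at least the factor $\Lambda^{(2/p-1)(r-1/p)-\varepsilon}$. This answers the question of [GT].*

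## 2. A sampling inequality

In this section $(D,\mu)$ is any probability space. For each $k$ in a countable set, let $(\psi_{k,\nu})_\nu$ be a finite family of measurable functions with
$$\psi_{k,\nu}\ge0,\qquad\sum_\nu\psi_{k,\nu}\le1,\qquad\int\psi_{k,\nu}\,d\mu\le v_k,\tag{4}$$
where $v_k>0$. We consider real arrays $c$ with $\sum_k\max_\nu|c_{k,\nu}|<\infty$. For these, $g_c=\sum c_{k,\nu}\psi_{k,\nu}$ converges uniformly.

A *weight* is a positive sequence $w$ with $\sum_kw_k\le1$. Fix $1<s_*<s<2$. For $n\in\mathbb N$ put
$$\beta_k=\max\{(nv_k)^{-1/2},(nv_k)^{-1/s_*}\},\qquad \|c\|_w^s=\sum_kw_k^{1-s}\beta_k^sv_k\sum_\nu|c_{k,\nu}|^s.$$

**Proposition 4.** *(a) For every weight $w$ there is a set $X$ of at most $Cn$ points such that*
$$g_c|_X=0\quad\Longrightarrow\quad\|g_c\|_s\le C\|c\|_w.$$

*(b) Let $1\le q<s$, let $n$ be sufficiently large, and let $\mathcal W$ be a family of at most $\exp(n^{1/4})$ weights. There is a set $X$ of at most $Cn$ points such that*
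$$g_c|_X=0\quad\Longrightarrow\quad\|g_c\|_q\le C\min_{w\in\mathcal W}\|c\|_w+n^{-(1/q-1/s)/4}\|g_c\|_s.$$
*The constants depend only on $s_*,s,q$.*

Step 1 of the proof uses standard symmetrization and contraction [LT]. Step 2 adapts the exhaustion argument behind Nikishin's factorization theorem [N].

**Proof.** Put $\phi(y)=\min(|y|,1)$, $\Phi(y)=\min(y^2,|y|^{s_*})$ and
$$\mathcal M(c)=\sum_{k,\nu}w_kv_k\,\Phi(\beta_kc_{k,\nu}/w_k).$$
Below, $\xi_i$ are independent random signs. The function $y\mapsto\Phi(\sqrt y)$ is concave and subadditive on $[0,\infty)$. Jensen's inequality therefore gives
$$\mathbb E\,\mathcal M\Big(\sum_i\xi_ic^i\Big)\le\sum_i\mathcal M(c^i).\tag{5}$$

Fix a measurable $E\subset D$ and $T\in\mathbb N$. For points $x_1,\dots,x_{Tn}$ define
$$Z=\sup_c\Big[\int_E\phi(g_c)\,d\mu-\frac1{Tn}\sum_i1_E(x_i)\phi(g_c(x_i))-T^{-1/2}\mathcal M(c)\Big]\in[0,1].$$
The supremum may be restricted to finitely supported rational arrays, so $Z$ is measurable.

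*Step 1. If the $x_i$ are independent with law $\mu$, then*
$$\mathbb EZ\le C_0T^{-1/2}\mu(E).\tag{6}$$

Symmetrization gives
$$\mathbb EZ\le\mathbb E\sup_c\Big[\frac2{Tn}\sum_i\xi_i1_E(x_i)\phi(g_c(x_i))-T^{-1/2}\mathcal M(c)\Big].$$
We may remove $\phi$, one index at a time, without decreasing the right side. Indeed, averaging over $\xi_i$ produces a supremum over pairs $c,c'$. Its only nonsymmetric term is a multiple of $\phi(g_c(x_i))-\phi(g_{c'}(x_i))$, and $\phi$ is 1-Lipschitz. Hence
$$\mathbb EZ\le\mathbb E\sup_c\Big[2\sum c_{k,\nu}G_{k,\nu}-T^{-1/2}\mathcal M(c)\Big],\qquad G_{k,\nu}=\frac1{Tn}\sum_i\xi_i(1_E\psi_{k,\nu})(x_i).$$

Let $u=s_*/(s_*-1)>2$ and $Y_{k,\nu}=2T^{1/2}G_{k,\nu}/(v_k\beta_k)$. Young's inequality gives $|ab|\le\Phi(a)+b^2+|b|^u$. Taking $a=\beta_kc_{k,\nu}/w_k$ and $b=Y_{k,\nu}$, we get
$$\mathbb EZ\le T^{-1/2}\sum_{k,\nu}w_kv_k\,\mathbb E\big(Y_{k,\nu}^2+|Y_{k,\nu}|^u\big).$$

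Put $e_{k,\nu}=v_k^{-1}\int_E\psi_{k,\nu}\,d\mu\le1$. Since $nv_k\beta_k^2\ge1$, we have $\mathbb EY_{k,\nu}^2\le4e_{k,\nu}$. Rosenthal's inequality for independent centred variables states that $\mathbb E|\sum V_i|^u\lesssim(\sum\mathbb EV_i^2)^{u/2}+\sum\mathbb E|V_i|^u$. It gives
$$\mathbb E|Y_{k,\nu}|^u\lesssim e_{k,\nu}^{u/2}+T^{1-u/2}e_{k,\nu}(nv_k)^{1-u}\beta_k^{-u}\lesssim e_{k,\nu},$$
because $\beta_k^u\ge(nv_k)^{1-u}$. Finally $\sum_\nu v_ke_{k,\nu}\le\mu(E)$ and $\sum w_k\le1$. This proves (6).

*Step 2. For any fixed points $x_i$ there is $E'\subset E$ such that*
$$\mu(E')\le4Z,\qquad\int_{E\setminus E'}|g_c|^s\,d\mu\le CT^{-1/2}\|c\|_w^s\tag{7}$$
*for all $c$ in the linear space $\mathcal N=\{c:g_c(x_i)=0\text{ whenever }x_i\in E\}$.*

Call a measurable $S\subset E$ *bad* if some $c\in\mathcal N$ satisfies $|g_c|\ge1$ on $S$ and $\mu(S)>4T^{-1/2}\mathcal M(c)$. Take a maximal disjoint family of bad sets $S_i$, with witnesses $c^i$. It is countable because each $S_i$ has positive measure. Let $E'$ be its union.

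For a finite subfamily put $c=\sum\xi_ic^i\in\mathcal N$. At each point of each of these $S_i$, we have $|g_c|\ge1$ with probability at least $1/2$. The definition of $Z$ and (5) give
$$\tfrac12\sum\mu(S_i)\le\mathbb E\int_E\phi(g_c)\,d\mu\le Z+T^{-1/2}\sum\mathcal M(c^i)\le Z+\tfrac14\sum\mu(S_i).$$
Thus $\mu(E')\le4Z$.

By maximality, for every $c\in\mathcal N$ and $y>0$,
$$\mu\{x\in E\setminus E':|g_c(x)|\ge y\}\le4T^{-1/2}\mathcal M(c/y).$$
Integrate against $sy^{s-1}dy$. Since $s_*<s<2$, we have $\int_0^\infty y^{s-1}\Phi(a/y)\,dy=C|a|^s$. This proves (7).

*Step 3. Proof of (a).* Fix an integer $T_0$ with $C_0T_0^{-1/2}\le1/96$, and put $E_0=D$. Given $E_j$, use $E=E_j$ and $T=4^jT_0$. By (6) and Markov's inequality, some sample has $Z\le\mu(E_j)/32$ and at most $3Tn\mu(E_j)$ points in $E_j$. Keep only these points and put $E_{j+1}=E_j'$.

Then $\mu(E_j)\le8^{-j}$, so at most $6T_0n$ points are kept in total. If $g_c$ vanishes at all of them, summing (7) gives $\|g_c\|_s^s\lesssim\sum_j2^{-j}\|c\|_w^s$.

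*Step 4. Proof of (b).* Let $R=\lceil\frac14\log_2n\rceil$ and $E_{1,w}=D$. Suppose that $j\le R$ and $\mu(E_{j,w})\le2^{1-j}$ for all $w\in\mathcal W$. Apply Steps 1–2 to the sets $E_{j,w}$, using one sample for all $w$, with $T=T_0$ and with $n_j=\lceil n/j^2\rceil$ in place of $n$. This replacement multiplies $\|c\|_w$ by at most $j^2$.

By (6), $\mathbb EZ_w\le2^{-j-3}$. Moving one point changes $Z_w$ by at most $1/(T_0n_j)$. McDiarmid's bounded differences inequality gives
$$\mathbb P(Z_w>2^{-j-2})\le\exp(-2T_0n_j4^{-j-3})\le\exp\big(-n^{1/2}/(C\log^2n)\big).$$
For large $n$, some sample therefore has $Z_w\le2^{-j-2}$ for all $w$. Keep all its points and put $E_{j+1,w}=E_{j,w}'$, a set of measure at most $2^{-j}$.

The total number of points is $O(n)$. If $g_c$ vanishes at them, then (7) and Hölder's inequality give, for every $w$,
$$\|g_c\|_q\le C\sum_{j\le R}2^{-j(1/q-1/s)}j^2\|c\|_w+2^{-R(1/q-1/s)}\|g_c\|_s.\qquad\square$$

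## 3. Spline expansions on $D$

We use a variant of the one-sided expansions of [K]. Assume $r>1/p$ and fix an integer $N\ge\max(2,l_1,\dots,l_d)$. Dilating $D$ changes only constants, so assume that all sides of all $Q_i$ are at least $2N+2$. Let $\mu$ be normalized Lebesgue measure on $D$.

Let $\varphi$ be the cardinal B-spline of order $N$, which is positive exactly on $(0,N)$. Each polynomial of degree $<N$ has a unique expansion in the translates $\varphi(\cdot-\nu)$. Represent the coefficient at $\nu=0$ by integration against some $\tilde\varphi\in C_c^\infty(N,N+1)$. Then
$$P_kg=\sum_\nu2^k\langle g,\tilde\varphi(2^k\cdot-\nu)\rangle\,\varphi(2^k\cdot-\nu)$$
reproduces these polynomials. Put $P_{-1}=0$. The refinement equation for $\varphi$ gives
$$(P_k-P_{k-1})g=\sum_\nu2^k\langle g,\zeta_{k,\nu}(2^k\cdot-\nu)\rangle\,\varphi(2^k\cdot-\nu),\qquad\zeta_{k,\nu}\in C_c^\infty(N,2N+2).$$
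Here $\zeta_{0,\nu}=\tilde\varphi$. For $k\ge1$, the function $\zeta_{k,\nu}$ depends only on the parity of $\nu$. It annihilates polynomials of degree $<N$, by linear independence of the B-splines.

Fix $i$, and reflect coordinates so that $Q_i$ lies in the positive orthant. For $k\in\mathbb N_0^d$, with $|k|=\sum k_j$, put
$$\varphi_{k,\nu}(x)=\prod_j\varphi(2^{k_j}x_j-\nu_j),\qquad c_{k,\nu}(g)=2^{|k|}\int g(x)\prod_j\zeta_{k_j,\nu_j}(2^{k_j}x_j-\nu_j)\,dx.$$
Keep those $\nu$ for which $\varphi_{k,\nu}(x)\neq0$ at some $x\in U_i$. The integral is then over the box
$$Q_{k,\nu}=2^{-k}\big(\nu+(N,2N+2)^d\big)\subset x+Q_i\subset D.$$

Partition $D$ into Borel sets $V_i\subset U_i$, put $\psi_{k,\nu}=1_{V_i}\varphi_{k,\nu}$, and absorb $i$ into the index $\nu$. Then (4) holds with $v_k=2^{-|k|}$, and each $k$ has $O(2^{|k|})$ indices $\nu$. Write
$$a_{k,s}=\Big(2^{-|k|}\sum_\nu|c_{k,\nu}(g)|^s\Big)^{1/s}.$$

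**Lemma 5.** *Let $f\in\mathbf B$, $g=\partial^\lambda f$ and $c=c(g)$. Then $g$ is bounded and continuous, $\sum_k\max_\nu|c_{k,\nu}|<\infty$, and $g=g_c$ on $D$. Moreover,*
$$\|(2^{k\cdot\rho}a_{k,p})_{k\ne0}\|_{\ell_\theta}\lesssim1,\tag{8}$$
$$\|(a_{k,s})_k\|_{\ell_2}\lesssim\|g\|_s\qquad(1<s\le2),\tag{9}$$
*and, for $1<s<u<\infty$,*
$$\|(2^{-|k|/s}c_{k,\nu})\|_{\ell_u}\lesssim\|g\|_s,\qquad\|g\|_u\lesssim\|(2^{-|k|/u}c_{k,\nu})\|_{\ell_s}.\tag{10}$$

**Proof.** Since $\alpha>\lambda$, the derivative $g$ is locally in $L_p$ [K, Theorem 2.1.2]. We use the averaged Whitney inequality on an interval $I$ [K, Lemma 1.1.2]:
$$\inf_{\deg\pi<l}\|F-\pi\|_{L_1(I)}\lesssim|I|^{-1}\iint_{x,\,x+lh\in I}|\Delta_h^lF(x)|\,dx\,dh.$$
Let $J=\{j:k_j>0\}\ne\emptyset$. In $c_{k,\nu}$, move $\partial^\lambda$ onto the functions $\zeta$. This preserves their vanishing moments. Applying Whitney's inequality successively in the variables $j\in J$ gives
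$$|c_{k,\nu}|\lesssim2^{k\cdot\lambda+2|k|}\int_{|h_j|\le(N+2)2^{-k_j}}\int_{(Q_{k,\nu})_h}|\Delta_h^Jf|\,dx\,dh.$$
Hölder's inequality and the bounded overlap of the $Q_{k,\nu}$ yield $a_{k,p}\lesssim2^{k\cdot\lambda}\Omega_J(f,t)$ whenever $2^{k_j}t_j\in[N+2,2N+4)$ for $j\in J$. For fixed $J$ these ranges of $t$ are disjoint. This proves (8).

It follows that
$$\max_\nu|c_{k,\nu}|\lesssim2^{-(r-1/p)|k|}\quad(k\ne0),\qquad\max_\nu|c_{0,\nu}|\lesssim\|g\|_1.\tag{11}$$
So the spline series belonging to $U_i$ converges uniformly there. Its cubical partial sums are $P_j^{\otimes d}g$, which tend to $g$ in $L_{1,\mathrm{loc}}(U_i)$. This proves the assertions about $g$. The same argument with $\lambda=0$ shows that $f$ is continuous.

For (9), extend $g$ by zero. In one variable, the Littlewood–Paley inequality [FJ] for $\zeta\in C_c^\infty$ with mean zero states that
$$\Big\|\Big(\sum_{k,\nu}|2^k\langle g,\zeta(2^k\cdot-\nu)\rangle|^2\,1_{2^{-k}[\nu,\nu+1)}\Big)^{1/2}\Big\|_s\lesssim\|g\|_s.$$
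The level $k=0$ is handled by Hölder's inequality. Since $s\le2$, Minkowski's inequality gives (9) for $d=1$. Applying this in each variable, again with Minkowski's inequality, gives (9) in general.

For (10), let $R_{k,\nu}=2^{-k}(\nu+[0,2N+2]^d)$. We claim that
$$\Big\|\sum|y_{k,\nu}|2^{|k|/u}1_{R_{k,\nu}}\Big\|_u\lesssim\|y\|_{\ell_s}\qquad(s<u).$$
For $d=1$ and a finite index set $S$, summing a geometric series gives $\sum_S2^{k/u}1_{R_{k,\nu}}\lesssim(\sum_S2^k1_{R_{k,\nu}})^{1/u}$. The $L_u$ norm of this function is $O(|S|^{1/u})$. Arrange $|y|$ in decreasing order and split it into groups of size $2^j$. The claim follows because $\sum_j2^{j/u-j/s}<\infty$. Minkowski's inequality extends it to $d$ variables.

The claim gives the second inequality in (10). Applied to the conjugate exponents $u'<s'$, it gives the first by duality. $\square$

The inequalities (10) are weak forms of Temlyakov's inequalities and of the Jawerth–Franke embeddings.

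**Lemma 6.** *For finite $X\subset D$ let $e(X)=\sup\{\|\partial^\lambda f\|_q:f\in\mathbf B,\ (\partial^\lambda f)|_X=0\}$. Then $\sigma_n\le2e(X)$ for $n\ge|X|\prod_j(\lambda_j+1)$.*

**Proof.** Assume $e(X)<\infty$. For small $h>0$, sample $f$ on
$$Y_h=\{x+h\iota:x\in X,\ \iota\in\mathbb N_0^d,\ \iota\le\lambda\}\subset D.$$
Return the derivative of any member of $\mathbf B$ that fits the data. Since $\mathbf B$ is convex and symmetric, the error is at most twice the supremum of $\|g\|_q$ over $g=\partial^\lambda f$ with $f\in\mathbf B$ and $f|_{Y_h}=0$.

For such $f$ and $x\in X$, the difference quotient of order $\lambda$ at $x$ vanishes. This quotient is a weighted average of $g$ over points within $O(h)$ of $x$. By (11), the functions $g/(1+\|g\|_q)$ are equicontinuous at $x$. Hence $|g(x)|\le o(1)(1+\|g\|_q)$ as $h\to0$, uniformly in $f$.

Choose polynomials $\pi_x$ with $\partial^\lambda\pi_x(y)=\delta_{xy}$ for $x,y\in X$. They have finite seminorm. Applying the definition of $e(X)$ to a multiple of $f-\sum_xg(x)\pi_x$ gives $\|g\|_q\le e(X)+o(1)(1+\|g\|_q)$. Let $h\to0$. $\square$

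## 4. The upper bounds in Theorem 1

By Lemma 6, it suffices to estimate $g=\partial^\lambda f$, $f\in\mathbf B$, when $g$ vanishes on a suitable set.

### 4.1. Low and high levels

Let $k''=\sum_{j:\rho_j>r}k_j$. Fix $\gamma\in(0,1]$ such that $k\cdot\rho\ge r|k|+2r\gamma k''$ for all $k$. For a large integer $L$ put
$$M=L^{\kappa-1},\qquad t_k=|k|-L,\qquad z_k=|t_k|+k'',\qquad\mathcal L=\{k:t_k\le-\gamma k''\}.$$
Let $\mathcal H$ be the complement of $\mathcal L$, and note that $0\in\mathcal L$. If $t_k$ and the coordinates with $\rho_j>r$ are fixed, there are at most $(L+|t_k|+1)^{\kappa-1}$ choices of $k$. Thus
$$\sum_k2^{-\delta z_k}\le C_\delta M\quad(\delta>0),\qquad t_k\le-\gamma z_k/2\quad(k\in\mathcal L).\tag{12}$$

Let $0\le\tau<r$. Then $\tau t_k-k\cdot\rho+rL\le-(r-\tau)t_k-2r\gamma k''$. On $\mathcal H$ the right side is at most $-\delta_\tau z_k$ for some $\delta_\tau>0$, as one sees by considering $t_k\ge0$ and $-\gamma k''<t_k<0$ separately. By (8), (12) and Hölder's inequality, for $1\le s<\infty$ and all sufficiently small $\delta\ge0$,
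$$\|(2^{\tau t_k+\delta z_k}a_{k,p})_{k\in\mathcal H}\|_{\ell_s}\lesssim2^{-rL}M^{(1/s-1/\theta)_+}.\tag{13}$$
Each proof below uses (13) finitely many times. We take $\delta\in(0,\gamma/4)$ small enough for all those uses.

We apply Proposition 4 with $n=K2^L$, where $K\in\mathbb N$. Then $nv_k=K2^{-t_k}$, so for every $\tau\ge1/s_*$,
$$\beta_k=K^{-1/2}2^{t_k/2}\ \text{ on }\mathcal L,\qquad\beta_k\le K^{-1/2}2^{t_k/2}+K^{-\tau}2^{\tau t_k}\ \text{ on }\mathcal H.\tag{14}$$
The weight $w_k^0=2^{-\delta z_k}/(2C_\delta M)$ has sum at most $1/2$. Proposition 4(a) gives $O(K2^L)$ points such that every $g$ vanishing at them satisfies
$$\|g\|_s\lesssim M^{1-1/s}\|(2^{\delta z_k}\beta_ka_{k,s})_k\|_{\ell_s}.\tag{15}$$
The constants do not depend on $K$ or $L$.

### 4.2. Case (b)

Put $B=2^{-rL}M^{1/2-1/\theta}$. Take $s=p$ and $K=AM$, where the integer $A$ is fixed below. Choose $s_*\in(1,p)$ and $\tau<r$ with
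$$\tau\ge1/s_*,\qquad\tau\ge\tfrac12+(1/\theta-1/p)_+.$$
This is possible because $r>1/p$ and, for $\theta<p$,
$$r>\frac{1/\theta-1/2}{2/p-1}=\frac12+\frac{1/\theta-1/p}{2/p-1}\ge\frac12+\frac1\theta-\frac1p.$$

By (14), the right side of (15) splits into three terms.

*The term over $\mathcal L$.* By Hölder's inequality, (12) and (9),
$$A^{-1/2}M^{1/2-1/p}\|(2^{\delta z_k+t_k/2}a_{k,p})_{\mathcal L}\|_{\ell_p}\lesssim A^{-1/2}\|(a_{k,p})\|_{\ell_2}\lesssim A^{-1/2}\|g\|_p.$$
Fix $A$ so large that this term can be absorbed into the left side of (15).

*The term containing $K^{-\tau}$.* By (13) and the choice of $\tau$, it is
$$\lesssim 2^{-rL}M^{1-1/p-\tau+(1/p-1/\theta)_+}\le B.$$

*The remaining term.* It is at most
$$S=M^{1/2-1/p}\|(2^{\delta z_k+t_k/2}a_{k,p})_{\mathcal H}\|_{\ell_p}.$$
If $\theta\ge p$, then (13) gives $S\lesssim B$. If $\theta<p$, define $\eta\in(0,1)$ by $1/p=(1-\eta)/2+\eta/\theta$. The hypothesis says exactly that $1/(2\eta)<r$. Hölder's inequality, (9) and (13) give
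$$S\le M^{1/2-1/p}\|(a_{k,p})\|_{\ell_2}^{1-\eta}\,\|(2^{(\delta z_k+t_k/2)/\eta}a_{k,p})_{\mathcal H}\|_{\ell_\theta}^{\eta}\lesssim\|g\|_p^{1-\eta}B^\eta.$$

Since $\|g\|_p<\infty$, we conclude in both cases that $\|g\|_p\lesssim B$. We used $O(M2^L)$ points. Choosing $M2^L\asymp n$ gives $B\asymp n^{-r}\Lambda^{r+1/2-1/\theta}$, as required.

The argument used only the conclusions of Lemma 5. We record the case $\theta=\infty$ for later use. If $1<p<2$ and $r>1/p$, there are $O(n)$ points such that
$$\sup_{k\ne0}2^{k\cdot\rho}a_{k,p}\lesssim1\ \text{ and }\ g=0\text{ at these points}\quad\Longrightarrow\quad\|g\|_p\lesssim n^{-r}\Lambda^{r+1/2}.\tag{16}$$

### 4.3. Case (a)

Since $D$ is bounded, we may decrease $p$ and increase $q$. So assume $\max(1,1/r)<q<p<2$. Fix $0<\eta<1/(2r)$ and put
$$1/s=(1-\eta)/q+\eta/p,\qquad s_*=q,\qquad K=M,\qquad n=M2^L,\qquad y_k=\beta_ka_{k,s}.$$
Let $B$ be as in §4.2.

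Since $a_{k,s}\lesssim a_{k,p}$, (13) and (14) with $\tau=1/q$ give
$$\sum_{k\in\mathcal H}2^{2\delta z_k}y_k\lesssim M^{-1/2}2^{-rL}M^{1-1/\theta}=B.\tag{17}$$
On $\mathcal L\setminus\{0\}$, the inequality $a_{k,s}\le a_{k,q}^{1-\eta}a_{k,p}^\eta$ gives
$$y_k\le M^{-1/2}2^{-r\eta L}\cdot2^{(1/2-r\eta)t_k}\cdot a_{k,q}^{1-\eta}\cdot(2^{k\cdot\rho}a_{k,p})^\eta.$$
Apply Hölder's inequality to the last three factors, with reciprocal exponents $\frac12+\eta(\frac12-\frac1\theta)$, $\frac{1-\eta}2$ and $\frac\eta\theta$. Using (12), (9) and (8), and using (11) for $k=0$, we obtain
$$\sum_{k\in\mathcal L}y_k\lesssim\|g\|_q^{1-\eta}B^\eta+2^{-L/2}\|g\|_q.\tag{18}$$

Let $\mathcal K=\{k:|k|\le2L\}$ and $P=|\mathcal K|\le(2L+1)^d$. Let $\mathcal W$ consist of the weights that equal $w^0_k$ outside $\mathcal K$ and $j_k/(4P)$ on $\mathcal K$, where the $j_k$ are positive integers with $\sum j_k\le2P$. Then $|\mathcal W|\le4^P\le\exp(n^{1/4})$ for large $L$.

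Given $g$, put $Y=B+\sum_{\mathcal K}y_k$ and choose $j_k=1+\lfloor Py_k/Y\rfloor$. Then $w_k\ge y_k/(4Y)$ on $\mathcal K$, so $\sum_{\mathcal K}w_k^{1-s}y_k^s\le(4Y)^s$.

Outside $\mathcal K$ we have $k\in\mathcal H$ and $z_k>L$. By (17), these indices contribute $O(M2^{-\delta L}B)=O(B)$ to $\|c\|_w$. Hence $\min_{w\in\mathcal W}\|c\|_w\lesssim Y$.

Take the points of Proposition 4(b) together with those of (16). If $g$ vanishes at all of them, then $\|g\|_s\le\|g\|_p\lesssim MB$. By (17) and (18),
$$\|g\|_q\lesssim B+\|g\|_q^{1-\eta}B^\eta+2^{-L/2}\|g\|_q+n^{-(1/q-1/s)/4}MB.$$
For large $L$ this implies $\|g\|_q\lesssim B$. The number of points is again $O(M2^L)$. $\square$

## 5. The lower bound in Theorem 1

We use the classical extreme-point argument from the theory of widths.

Let $\chi\in C^N$ be an orthonormal Daubechies wavelet with at least $N$ vanishing moments and support $[0,S]$. There are functions $\Psi_j$ supported in $[0,S]$ with $\Psi_j^{(\lambda_j)}=\chi$. After a dilation and a translation, $[0,S]^d\subset D$.

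Let $\Gamma=\{k:|k|=L,\ k''=0\}$, so that $|\Gamma|\asymp M$. Choose the least $L\ge1$ with $P:=|\Gamma|2^L\ge2n$. For $b\in[-1,1]^P$ put
$$f_b(x)=\sum_{k\in\Gamma}\ \sum_{0\le\nu_j<2^{k_j}}b_{k,\nu}2^{-k\cdot\lambda}\prod_j\Psi_j(2^{k_j}x_j-\nu_j).$$
Given any $n$ linear functionals, choose an extreme point of the polytope of those $b$ for which they all vanish on $f_b$. At least $P-n\ge P/2$ of its coordinates equal $\pm1$.

Put $g=\partial^\lambda f_b$. Orthogonality gives $\|g\|_2\gtrsim M^{1/2}$. The wavelet square function of $g$ is $O(M^{1/2})$ pointwise, so the Littlewood–Paley inequality for tensor-product wavelets gives $\|g\|_4\lesssim M^{1/2}$. Since $\|g\|_2\le\|g\|_1^{1/3}\|g\|_4^{2/3}$, we get $\|g\|_q\ge\|g\|_1\gtrsim M^{1/2}$.

On $\Gamma$ we have $2^{-k\cdot\lambda}=2^{rL-k\cdot\alpha}$. Estimating differences in the uniform norm gives $\Omega_J(f_b,t)\prod_{j\in J}t_j^{-\alpha_j}\lesssim2^{rL}H(t)$, where
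$$H(t)=\sum_{k\in\Gamma}\ \prod_{j\notin J}2^{-k_j\alpha_j}\prod_{j\in J}(2^{k_j}t_j)^{-\alpha_j}\min(1,2^{k_j}t_j)^{l_j}.$$
Because $0<\alpha_j<l_j$, we have $H\lesssim1$ and $\int H\prod dt_j/t_j\lesssim M$. Hence $|f_b|_B\le C2^{rL}M^{1/\theta}$.

The two functions $\pm f_b/(C2^{rL}M^{1/\theta})$ lie in $\mathbf B$ and give the same data. Therefore
$$\sigma_n\gtrsim2^{-rL}M^{1/2-1/\theta}\asymp n^{-r}\Lambda^{r+1/2-1/\theta}.\qquad\square$$

These normalized functions are uniformly bounded and compactly supported. So Theorem 1 also holds for the unit ball of $\|f\|_p+|f|_B$ and for the periodic classes.

## 6. Proof of Theorem 2 and Corollary 3

The idea is to apply (15) along a finite chain of exponents, gaining a factor $M^{-\varepsilon}$ at each step.

Fix $\varepsilon>0$. Choose $u\in(p,\min(q,2))$ so close to $p$ that $2/p-1/u<r$. Put
$$K=\lceil M^{2-2/u+2\varepsilon}\rceil,\qquad R=\lceil(r+1)/\varepsilon\rceil,\qquad B=2^{-(r-1/p)L}M^{(1/p-1/\theta)_+}.$$
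Fix $p<s_0<s_1<\dots<s_R<u$, and write $F_j=2^{L/s_j}\|g\|_{s_j}$ and $c_k=(c_{k,\nu})_\nu$. For $s\ge p$,
$$2^{L/s}a_{k,s}=2^{-t_k/s}\|c_k\|_{\ell_s},\qquad\|c_k\|_{\ell_s}\le\|c_k\|_{\ell_p}=2^{(L+t_k)/p}a_{k,p}.\tag{19}$$

*Start.* By (19), the estimate (8) remains true when $(p,\rho_j,\theta)$ is replaced by $(s_0,\rho_j-1/p+1/s_0,\infty)$. Apply (16) with these parameters and $n=2^L$. For $g$ vanishing at the resulting $O(2^L)$ points,
$$F_0\lesssim M^{r+1}B.$$

*Iteration.* For $1\le j\le R$, add the points of (15) with $s=s_j$ and $s_*=s_{j-1}$. The choice of $K$ gives $M^{1-1/s_j}K^{-1/2}\le M^{-\varepsilon}$. Multiply (15) by $2^{L/s_j}$, and use (19) and (14) with $\tau=1/s_{j-1}$.

On $\mathcal L$ we have $2^{\delta z_k+t_k/2-t_k/s_j}\le2^{-t_k/s_{j-1}}$. By the first inequality in (10), these indices contribute $O(M^{-\varepsilon}F_{j-1})$.

On $\mathcal H$, apply (13) with the two exponents
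$$\frac12-\frac1{s_j}+\frac1p\qquad\text{and}\qquad\frac1{s_{j-1}}-\frac1{s_j}+\frac1p.$$
Both lie in $[0,r)$, so these indices contribute $O(B)$. Thus
$$F_j\lesssim M^{-\varepsilon}F_{j-1}+B.$$
The number of steps does not depend on $L$, and $\varepsilon R\ge r+1$. Hence $F_R\lesssim B$.

*Conclusion.* Since $u<q$, the second inequality in (10) gives
$$\|g\|_q\lesssim2^{-L/q}\|(2^{-t_k/q}c_{k,\nu})\|_{\ell_u}.$$
On $\mathcal L$ we have $2^{-t_k/q}\le2^{-t_k/s_R}$, so by (10) this part of the sequence norm is $O(F_R)$. On $\mathcal H$ it is $O(B)$, by (19) and by (13) with $\tau=1/p-1/q$. Therefore
$$\|g\|_q\lesssim2^{-mL}M^{(1/p-1/\theta)_+}$$
whenever $g$ vanishes on a fixed set of $O(K2^L)$ points. Lemma 6 with $n\asymp K2^L$ gives
$$\sigma_n\lesssim n^{-m}\Lambda^{m(2-2/u+2\varepsilon)+(1/p-1/\theta)_+}.$$
Since $u-p$ and $\varepsilon$ can be taken arbitrarily small, Theorem 2 follows. $\square$

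**Proof of Corollary 3.** Restriction to the open cube maps a periodic Besov class into a multiple of $\mathbf B$.

Part 1 is Theorem 1(b) with $\theta=\infty$.

For part 2, use the embedding $W^r_p\hookrightarrow B^{r-1/p+1/s}_{s,p}$ for $1<p<s$, which follows from Temlyakov's inequality (see [GT, §2]). Apply Theorem 2 with $s$ close to $p$. The number $m$ is unchanged.

For part 3, the error of any linear method is at least the Kolmogorov width $d_n(H^r_p,L_2)\asymp n^{-m}\Lambda^{m+1/2}$, where $m=r-1/p+1/2$ [DTU, §4.3]. Theorem 2 gives the exponent $2m(1-1/p)+1/p+\varepsilon$. The two exponents differ by $(2/p-1)(r-1/p)-\varepsilon$. $\square$

## 7. Cases not settled here

For $q=2<p$ and $r>1/2$, the order in Theorem 1 holds up to a factor $(\log n)^\varepsilon$. To see this, join the points of Theorem 1(a) for $L_s$, with $s<2$ close to $2$, to the points giving (1) in $L_p$. Then apply Hölder's inequality to $\partial^\lambda f$ for $f$ vanishing on both sets. The lower bound of §5 holds for every $q$.

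The exact order is not determined here for $2\le q\le p$, for $p=q=1$, or below the stated smoothness thresholds. The case $2\le p<q$ is not treated. I do not claim that the logarithmic exponent in Theorem 2 is optimal, except when $p=\theta=1$. The sampling points do not depend on $f$, but their construction is not explicit.
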